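\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\act}[2]{{}^{#1}#2}

\begin{document}

\title[Exponent equations in HNN-extensions via free groups]{Exponent equations in HNN-extensions\\ via free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated group is knapsack semilinear if the solutions of every exponent equation over it form an effectively semilinear set. Figelius and Lohrey proved that this property passes from a group $G$ to the HNN-extension $H$ whose stable letter commutes with a subgroup $A$, provided that $G$ is also knapsack semilinear relative to $A$. We give a short, self-contained proof of their theorem. The group $H$ is a semidirect product of $G$ with the free group on the cosets of $A$. An exponent equation therefore asks whether a product of boundedly many reduced words is trivial in a free group, and a single recursively defined first-order formula expresses this.
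\end{abstract}

\maketitle

\section{Introduction}

An \emph{exponent equation} over a finitely generated group $G$ has the shape
\[
v_0 u_1^{x_1} v_1 u_2^{x_2} \cdots u_k^{x_k} v_k = 1,
\]
with coefficients $u_i, v_i \in G$ and unknowns $x_i \in \N = \{0,1,2,\ldots\}$. The algorithmic study of these equations includes the knapsack problem for groups, which was introduced by Myasnikov, Nikolaev and Ushakov \cite{MNU}. The group $G$ is \emph{knapsack semilinear} if the solution set is always semilinear and can be computed from the equation. Over such a group, solvability of finite systems of exponent equations is decidable.

Hyperbolic groups have this property \cite{Loh}. It is inherited by wreath products \cite{GKLZ}, and by graph products, finite extensions, and amalgams and HNN-extensions over finite subgroups \cite{FLZ}. It can be lost in an HNN-extension over infinite subgroups, as the Baumslag--Solitar group $\mathsf{BS}(1,2)$ shows \cite{LZ}.

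Figelius and Lohrey \cite{FL} (see also the thesis \cite{Fig}) found a positive result for the extensions
\begin{equation}\label{eq-H}
H = \langle G, t \mid t^{-1} a t = a \ (a \in A) \rangle ,
\end{equation}
where $A$ is any subgroup of $G$. One says that $G$ is knapsack semilinear \emph{relative to $A$} if solution sets remain effectively semilinear when ``$=1$'' is replaced by ``$\in A$''. Their main theorem is the following: \emph{if $G$ is knapsack semilinear, and is also knapsack semilinear relative to $A$, then $H$ is knapsack semilinear.} They go on to verify these hypotheses for quasiconvex subgroups of hyperbolic groups. That verification is a separate argument, which we do not revisit.

The proof of the main theorem in \cite[Section~5]{FL}, the only one we know of, works with Britton-reduced words. It first treats cancellation between two powers with an expression over $G$ in between. It then shows that a product of $m$ Britton-reduced words lying in $G$ can be cut into at most $4m$ pieces such that those containing $t^{\pm1}$ cancel in pairs. Finally, it guesses symbolic factorizations of all powers, together with a pairing of the pieces, and eliminates them in stages.

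We prove the theorem (Theorem~\ref{thm-main}) without Britton reduction, the refinement lemma, or factorizations of powers. The group $H$ is a semidirect product $F \rtimes G$, where $F$ is free on $G/A$. After a conjugation, the $F$-component of each power is a reduced word. So the $F$-component $W$ of a product of $k$ powers has at most $k-1$ places where adjacent letters cancel. For such a word, triviality is a first-order property of the relation ``the letters at positions $p$ and $q$ are inverse to each other'' (Lemma~\ref{lem-formula}). The hypothesis on $A$ makes this relation Presburger definable, and the theorem follows by substitution.

Several ingredients have earlier sources. The splitting of $H$ is folklore; the group $F \rtimes G$ appears in \cite{KM} as the graph-wreath product over a graph without edges. Lemma~\ref{lem-conj} is the counterpart of the passage to well-behaved words in \cite{FLZ,FL}. Projecting the equation to $G$, and checking cancelling stable letters by universally quantified $A$-constraints, are ideas from \cite{FL}. Semilinearity in the acting group is used in a similar way for wreath products in \cite{GKLZ}. The recursion in Lemma~\ref{lem-formula} follows the usual grammar for the two-sided Dyck language, with a bound in the spirit of finite-turn pushdown automata \cite{GSturn}. Our contribution is to combine these so that all cancellation is handled at once, inside a free group.

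\section{Preliminaries}

The two standard facts recalled in this section are the only external results used in the proof.

\subsection{Semilinear sets}

A subset of $\N^d$ is \emph{semilinear} if it is a finite union of sets $b + \N c_1 + \cdots + \N c_n$ with $b, c_1, \ldots, c_n \in \N^d$. These vectors form a \emph{representation} of the set. A \emph{Presburger formula} is a first-order formula over $(\N,+)$. We freely use $\leq$, constants and multiplication by constants, all of which are definable.

\begin{thm}[Ginsburg and Spanier \cite{GS}]\label{thm-GS}
A subset of $\N^d$ is semilinear if and only if a Presburger formula defines it. Representations and formulas can be computed from each other.
\end{thm}

\subsection{Free groups}\label{sec-free}

Let $\Omega$ be a set, possibly infinite, and let $T = \Omega \cup \Omega^{-1}$. We write $\varepsilon$ for the empty word and $|w|$ for the length of $w \in T^*$. A \emph{peak} of a word $\alpha_1 \cdots \alpha_n \in T^*$ is an index $p<n$ with $\alpha_{p+1} = \alpha_p^{-1}$. A word is \emph{reduced} if it has no peak, and \emph{trivial} if it represents $1$ in the free group on $\Omega$.

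A word is trivial if and only if it can be erased by repeatedly deleting factors $\alpha\alpha^{-1}$ with $\alpha \in T$ \cite[Chapter~I]{LS}. In particular, a non-empty trivial word has a peak. Moreover, by looking at the letter that is deleted together with the first one, we see that such a word has the form $\alpha v \alpha^{-1} v'$ with $\alpha\in T$ and $v, v'$ trivial.

\section{Knapsack and exponent equations}\label{sec-knapsack}

Let $G$ be a finitely generated group. Algorithms receive elements of $G$ as words over a fixed finite symmetric generating set. An \emph{exponent expression} over $G$ is a formal product $e = v_0 u_1^{x_1} v_1 \cdots u_k^{x_k} v_k$ with $k \geq 1$, elements $u_i,v_i \in G$ and variables $x_i$. It is a \emph{knapsack expression} if the variables are distinct. Products and inverses of exponent expressions are again exponent expressions, since $(u^x)^{-1} = (u^{-1})^x$.

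For $S \subseteq G$, the group $G$ is \emph{knapsack semilinear relative to $S$} if for every knapsack expression $e$ the set $\{\bar x \in \N^k \mid e(\bar x) \in S\}$ is semilinear and a representation can be computed from $e$. For $S = \{1\}$ we just say \emph{knapsack semilinear}.

By Theorem~\ref{thm-GS}, the definition asks that a Presburger formula for ``$e \in S$'' be computable from $e$. We then get such a formula for every exponent expression as well: rename repeated variables, compute the formula, and identify the variables again. Membership in $S$ is also decidable, since we can evaluate the formula for ``$g^x \in S$'' at $x=1$.

\section{HNN-extensions}

Fix a finitely generated group $G$ and a subgroup $A \leq G$, and let $H$ be the group \eqref{eq-H}. Let $F$ be the free group with one basis element $t_c$ for each left coset $c \in G/A$, and put $T = \{ t_c^{\delta} \mid c \in G/A,\ \delta = \pm 1\}$. We call $\delta$ the \emph{sign} of the letter $t_c^\delta$. The group $G$ acts on $T$ by $\act{g}{(t_c^\delta)} = t_{gc}^\delta$, hence on $T^*$ letter by letter, and on $F$ by automorphisms. This action preserves signs and maps reduced words to reduced words. In the semidirect product $F \rtimes G$ we have $g w = (\act{g}{w})\, g$.

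\begin{lem}\label{lem-split}
There is an isomorphism $H \to F \rtimes G$ with $t \mapsto t_A$ and $g \mapsto g$ for $g \in G$.
\end{lem}

\begin{proof}
The subgroup $A$ fixes $t_A$, so the assignment respects the relations of $H$ and defines a homomorphism. Conversely, the element $g t g^{-1} \in H$ depends only on $gA$. Hence $t_{gA} \mapsto g t g^{-1}$ defines a homomorphism $F \to H$. It turns the action of $G$ into conjugation, so together with $g \mapsto g$ it gives a homomorphism $F \rtimes G \to H$. The two homomorphisms are mutually inverse on generators.
\end{proof}

From now on we identify $H$ with $F \rtimes G$. By moving all generators of $G$ to the right, we can write a given element of $H$ as $wg$ with $w \in T^*$ and $g \in G$; cosets are stored by representatives. For $S \subseteq G$ we have
\begin{equation}\label{eq-test}
wg \in S \iff w \text{ is trivial and } g \in S .
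\end{equation}
Two letters can be compared by a membership test in $A$:
\begin{equation}\label{eq-inverse}
t_{fA}^{\delta} \text{ and } t_{f'A}^{\delta'} \text{ are inverse letters} \iff \delta = -\delta' \text{ and } f^{-1} f' \in A .
\end{equation}
Powers are given by
\begin{equation}\label{eq-power}
(wg)^x = \big( w \; \act{g}{w} \; \act{g^2}{w} \cdots \act{g^{x-1}}{w} \big) \, g^x \qquad (x \in \N).
\end{equation}
Call a pair $(w,g) \in T^* \times G$ \emph{cyclically reduced} if the word $w\, \act{g}{w}$ is reduced. In this case the bracketed word in \eqref{eq-power} is reduced for every $x$, because any two adjacent letters lie in a translate of $w\, \act{g}{w}$.

\begin{lem}\label{lem-conj}
Suppose that membership in $A$ is decidable. Given $h \in H$, one can compute $s \in T^*$ and a cyclically reduced pair $(w,g)$ with $h = s (wg) s^{-1}$.
\end{lem}

\begin{proof}
By \eqref{eq-inverse} we can detect peaks, so we can write $h = wg$ with $w$ reduced. If $w\, \act{g}{w}$ is not reduced, then the first letter $\alpha$ and the last letter $\beta$ of $w$ satisfy $\act{g}{\alpha} = \beta^{-1}$. These two letters have opposite signs, so $w = \alpha w' \beta$ for some reduced word $w'$. Then
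\[
\alpha^{-1} h \alpha = w' \beta g \alpha = w' \beta \, (\act{g}{\alpha}) \, g = w' g ,
\]
and we repeat with the shorter word $w'$.
\end{proof}

\section{Knapsack semilinearity of HNN-extensions}

We begin with a statement about free groups. For a word $W = \alpha_1 \cdots \alpha_n \in T^*$ let
\[
M_W = \{ (p,q) \mid 1 \leq p,q \leq n,\ \alpha_q = \alpha_p^{-1} \} .
\]
Using a binary relation symbol $M$, define first-order formulas $\Phi_m(i,j)$ over $(\N,+,M)$ as follows. The formula $\Phi_0(i,j)$ is $i=j$, and $\Phi_{m+1}(i,j)$ is
\begin{align*}
\exists i', l, j' \, \Big( & i \leq i' \leq l \leq j' \leq j \ \wedge\ i'+j' = i+j \ \wedge\ \Phi_m(i',l) \ \wedge\ \Phi_m(l,j') \\
& \wedge\ \forall p,q \, \big( (i < p \leq i' \wedge p+q = i+j+1) \Rightarrow M(p,q) \big) \Big).
\end{align*}

\begin{lem}\label{lem-formula}
Let $W \in T^*$ have at most $m$ peaks, and interpret $M$ as $M_W$. Then $W$ is trivial if and only if $\Phi_m(0,|W|)$ holds.
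\end{lem}

\begin{proof}
Let $W = \alpha_1 \cdots \alpha_n$ be any word, and put $W(i,j] = \alpha_{i+1} \cdots \alpha_j$ for $0 \leq i \leq j \leq n$. We show by induction on $m$:
\begin{enumerate}
\item[(a)] if $\Phi_m(i,j)$ holds, then $W(i,j]$ is trivial;
\item[(b)] if $W(i,j]$ is trivial and has at most $m$ peaks, then $\Phi_m(i,j)$ holds.
\end{enumerate}
For $m=0$, both statements hold because $\varepsilon$ is the only reduced trivial word. The formula $\Phi_{m+1}(i,j)$ says that there is a factorization of words
\[
W(i,j] = u \, z_1 z_2 \, u^{-1}, \qquad u = W(i,i'], \quad z_1 = W(i',l], \quad z_2 = W(l,j'],
\]
such that $\Phi_m(i',l)$ and $\Phi_m(l,j')$ hold. This gives the inductive step for (a).

For (b), let $W(i,j]$ be trivial with at most $m+1$ peaks. Factorize it as $u z u^{-1}$ with $u$ as long as possible. Then $z$ is trivial, and it suffices to split it as $z=z_1z_2$, where $z_1$ and $z_2$ are trivial and have at most $m$ peaks each. If $z=\varepsilon$, take $z_1=z_2=\varepsilon$. Otherwise, by Section~\ref{sec-free}, we have $z = z_1 z_2$ with $z_1 = \alpha v \alpha^{-1}$ and $z_2$ both trivial. The maximality of $u$ forces $z_2 \neq \varepsilon$. Thus each of $z_1$ and $z_2$ contains a peak, and so neither contains more than $m$.
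\end{proof}

The case $S=\{1\}$ of the next statement is the main theorem of \cite{FL}. Allowing an arbitrary $S$ requires no extra work.

\begin{thm}\label{thm-main}
Let $G$ be finitely generated, $A \leq G$, $S \subseteq G$, and $H = \langle G, t \mid t^{-1} a t = a \ (a \in A) \rangle$. If $G$ is knapsack semilinear relative to $A$ and relative to $S$, then $H$ is knapsack semilinear relative to $S$. In particular, if $G$ is knapsack semilinear relative to $A$ and relative to $\{1\}$, then $H$ is knapsack semilinear.
\end{thm}

\begin{proof}
Given a knapsack expression $e$ over $H$, we compute a Presburger formula for ``$e \in S$''.

\medskip\noindent
\emph{Step 1: Normalizing $e$.}
Membership in $A$ is decidable by Section~\ref{sec-knapsack}, so Lemma~\ref{lem-conj} lets us replace every power $h^x$ by $s (wg)^x s^{-1}$ with $(w,g)$ cyclically reduced. Every constant is a product of letters $\alpha \in T$ and elements $g \in G$, and the pairs $(\alpha,1)$ and $(\varepsilon,g)$ are cyclically reduced. Give each such factor a fresh exponent variable, to be replaced by $1$ in the final formula. We may thus assume that
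\[
e = (w_1 g_1)^{x_1} \cdots (w_k g_k)^{x_k}
\]
with all pairs $(w_r,g_r)$ cyclically reduced.

\medskip\noindent
\emph{Step 2: Multiplying out.}
For $1 \leq r \leq k$ consider the following exponent expression over $G$ and linear term, in which $x_1,\ldots,x_{r-1}$ are suppressed from the notation:
\[
\gamma_r(y) = g_1^{x_1} \cdots g_{r-1}^{x_{r-1}} g_r^{y}, \qquad
\ell_r(y) = |w_1| x_1 + \cdots + |w_{r-1}| x_{r-1} + |w_r| y .
\]
For every $\bar x \in \N^k$, equation \eqref{eq-power} gives $e(\bar x) = W \gamma_k(x_k)$, where $W = W(\bar x)$ is the word
\[
W = W_1 \cdots W_k, \qquad W_r = \act{\gamma_r(0)}{w_r} \; \act{\gamma_r(1)}{w_r} \cdots \act{\gamma_r(x_r-1)}{w_r} .
\]
Its length is $\ell_k(x_k)$. Each $W_r$ is a translate of the bracketed word in \eqref{eq-power} for $(w_rg_r)^{x_r}$, hence is reduced. So $W$ has at most $k-1$ peaks. By \eqref{eq-test} and Lemma~\ref{lem-formula},
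\begin{equation}\label{eq-final}
e(\bar x) \in S \iff \Phi_{k-1}\big(0,\ell_k(x_k)\big) \ \wedge\ \gamma_k(x_k) \in S ,
\end{equation}
where $M$ is interpreted as $M_{W(\bar x)}$.

\medskip\noindent
\emph{Step 3: Defining $M$.}
For $1 \leq b \leq |w_r|$, let the $b$-th letter of $w_r$ have coset $f_{r,b}A$ and sign $\delta_{r,b}$. The positions of $W$ are the numbers $\ell_r(y)+b$ with $1 \le r \le k$, $0 \leq y < x_r$ and $1 \leq b \leq |w_r|$. The letter at this position has coset $\gamma_r(y) f_{r,b} A$ and sign $\delta_{r,b}$. By \eqref{eq-inverse}, we have $(p,q) \in M_{W(\bar x)}$ if and only if
\begin{align*}
\bigvee \ \exists y < x_r \ \exists y' < x_{r'} \, \Big( & p = \ell_r(y)+b \ \wedge\ q = \ell_{r'}(y')+b' \\
& \wedge\ f_{r,b}^{-1} \, \gamma_r(y)^{-1} \gamma_{r'}(y') \, f_{r',b'} \in A \Big),
\end{align*}
where the disjunction runs over the finitely many $(r,b,r',b')$ with $\delta_{r,b} = -\delta_{r',b'}$. The last condition asks whether an exponent expression over $G$ lies in $A$, so by hypothesis we can compute a Presburger formula for it. The same holds for ``$\gamma_k(x_k) \in S$''. Substituting the displayed formula for $M(p,q)$ in \eqref{eq-final} therefore yields a Presburger formula for ``$e \in S$'', and Theorem~\ref{thm-GS} completes the proof.
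\end{proof}

The application to extensions of centralizers follows as in \cite{FL}.

\begin{cor}
If $G$ is knapsack semilinear and $A$ is the centralizer of a finite set $U \subseteq G$, then the group $H$ in \eqref{eq-H} is knapsack semilinear.
\end{cor}

\begin{proof}
The condition $e \in A$ is the conjunction of the exponent equations $e u e^{-1} u^{-1} = 1$ for $u \in U$. So $G$ is knapsack semilinear relative to $A$, and Theorem~\ref{thm-main} applies.
\end{proof}

\begin{rem}
The version with several stable letters, noted in \cite{FL}, follows by induction. Suppose that $G$ is knapsack semilinear relative to each of the subgroups $\{1\}, A_1, \ldots, A_n$. By Theorem~\ref{thm-main}, adjoining a stable letter that commutes with $A_1$ gives a group that is knapsack semilinear relative to each of $\{1\}, A_2, \ldots, A_n$, and we can continue with $A_2$.
\end{rem}

\begin{rem}
Both hypotheses of the theorem of Figelius and Lohrey are necessary. Indeed, $G$ is a subgroup of $H$, and by Lemma~\ref{lem-split} an element $g \in G$ lies in $A$ exactly when $g t g^{-1} t^{-1} = 1$ in $H$. So for an expression $e$ over $G$, both ``$e=1$'' and ``$e \in A$'' are exponent equations over $H$.
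\end{rem}

\begin{thebibliography}{99}

\bibitem{Fig}
M.~Figelius.
\emph{On the knapsack problem and semilinear sets}.
Dissertation, Universit\"at Siegen, 2024.

\bibitem{FL}
M.~Figelius and M.~Lohrey.
Exponent equations in HNN-extensions.
\emph{J. Groups Complex. Cryptol.} 14(2):1:1--1:25, 2022. arXiv:2202.04038.
Conference version in \emph{Proc. ISSAC 2022}, 293--301.

\bibitem{FLZ}
M.~Figelius, M.~Lohrey and G.~Zetzsche.
Closure properties of knapsack semilinear groups.
\emph{J. Algebra} 589:437--482, 2022. arXiv:1911.12857.

\bibitem{GKLZ}
M.~Ganardi, D.~K\"onig, M.~Lohrey and G.~Zetzsche.
Knapsack problems for wreath products.
In \emph{Proc. STACS 2018}. arXiv:1709.09598.

\bibitem{GSturn}
S.~Ginsburg and E.~H. Spanier.
Finite-turn pushdown automata.
\emph{SIAM J. Control} 4:429--453, 1966.

\bibitem{GS}
S.~Ginsburg and E.~H. Spanier.
Semigroups, Presburger formulas, and languages.
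\emph{Pacific J. Math.} 16:285--296, 1966.

\bibitem{KM}
P.~H. Kropholler and A.~Martino.
Graph-wreath products and finiteness conditions.
\emph{J. Pure Appl. Algebra} 220:422--434, 2016. arXiv:1407.0302.

\bibitem{Loh}
M.~Lohrey.
Knapsack in hyperbolic groups.
\emph{J. Algebra} 545:390--415, 2020. arXiv:1807.06774.

\bibitem{LZ}
M.~Lohrey and G.~Zetzsche.
Knapsack and the power word problem in solvable Baumslag--Solitar groups.
In \emph{Proc. MFCS 2020}.

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp.
\emph{Combinatorial Group Theory}.
Springer, 1977.

\bibitem{MNU}
A.~Myasnikov, A.~Nikolaev and A.~Ushakov.
Knapsack problems in groups.
\emph{Math. Comp.} 84:987--1016, 2015.

\end{thebibliography}

\end{document}
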